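\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cart}{\mathbin{\Box}}

\title{Hadwiger Number of Cartesian Products: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hadwiger number $\eta(G)$ is the order of a largest complete minor of a graph $G$. Chandran, Kostochka and Raju proved that if $\eta(G_1)=h$ and $\eta(G_2)=l$, then the Cartesian product satisfies $\eta(G_1\cart G_2)\ge h\sqrt l\,(1-o(1))$, which is asymptotically sharp for $h\ge l$.

We give a short proof of this theorem. Any family of small sets that covers all pairs of points yields a complete minor of $K_h\cart K_l$, and the lines of $\mathbb F_p^3$ yield one of the required order. We also show that the use of prime numbers can be avoided.
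\end{abstract}

\section{Introduction}

\subsection{Definitions and notation}

All graphs are finite and simple. A graph $M$ is a \emph{minor} of $G$, written $M\preceq G$, if $G$ has pairwise disjoint nonempty vertex sets $V_x$, $x\in V(M)$, each inducing a connected subgraph, such that $V_x$ and $V_y$ are \emph{adjacent} (joined by an edge) whenever $xy\in E(M)$. The sets $V_x$ are the \emph{branch sets}. The relation $\preceq$ is transitive. The \emph{Hadwiger number} of $G$ is $\eta(G)=\max\{t: K_t\preceq G\}$.

The parameter owes its name to Hadwiger's conjecture \cite{Had} that $\eta(G)$ is at least the chromatic number of $G$. A counterexample was announced in a recent preprint \cite{OAI}; nothing below depends on the status of the conjecture.

\subsection{The Cartesian product}

The \emph{Cartesian product} $G_1\cart G_2$ has vertex set $V(G_1)\times V(G_2)$. Two vertices are adjacent if they agree in one coordinate and are adjacent in the other. We picture $K_h\cart K_l$ as an array with $h$ rows and $l$ columns, in which two cells are adjacent when they share a row or a column.

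The following observation of Chandran and Sivadasan \cite{CS} reduces our problem to this array.

\begin{lemma}\label{reduce}
If $K_h\preceq G_1$ and $K_l\preceq G_2$, then $K_h\cart K_l\preceq G_1\cart G_2$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_h$ and $W_1,\dots,W_l$ be the branch sets. The sets $U_i\times W_j$ are disjoint and connected. An edge between $U_i$ and $U_{i'}$ gives an edge between $U_i\times W_j$ and $U_{i'}\times W_j$, and likewise in the second coordinate.
\end{proof}

\subsection{Our results}

Miller \cite{Mil} asked in 1978 how the Hadwiger number behaves under Cartesian products. For $\eta(G_1)=h\ge l=\eta(G_2)$, Chandran and Raju \cite{CR} obtained the lower bound $\frac14(h-\sqrt l)(\sqrt l-2)$. Chandran, Kostochka and Raju \cite{CKR} then found the correct constant. It is their theorem that we prove anew.

\medskip
\noindent\textbf{Result 1.}
If $\eta(G_1)=h$ and $\eta(G_2)=l$, then $\eta(G_1\cart G_2)\ge h\sqrt l\,(1-o(1))$. Here $o(1)$ tends to $0$ as $l\to\infty$, uniformly in $h$.
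\medskip

In \cite{CKR}, the main part of each branch set is a line of an affine plane of order $p^2$, placed in a single row so that it is connected. Parallel lines do not meet, so a second construction attaches to each line a cross in one of $2p+1$ auxiliary squares. The arms of the crosses are spread over other rows by a cyclic rule that keeps them disjoint.

We keep one idea from that proof: repeat a fixed pattern in disjoint bands of rows, and obtain all adjacencies inside columns. The change is that each branch set receives one whole column of its band. It is then connected \emph{wherever} in the band its other cells lie. Thus no coordination between columns is needed, and there are no exceptional pairs to repair. What remains is to count the lines of $\mathbb F_p^3$.

The proof in \cite{CKR} quotes a theorem on primes in short intervals. Ours quotes only the prime number theorem, and even that is just a convenience.

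\medskip
\noindent\textbf{Result 2.}
Result 1 follows from the same construction without any use of primes or finite fields.
\medskip

Several other authors have used related ideas. Wood \cite{Wood} builds complete minors in products by first choosing pairwise adjacent sets and then connecting them through a reserved part of the product; our reserved columns follow this principle. As we recall it, his paper also contains an elementary lower bound of about $h\sqrt{l/2}$. This is what Lemma~\ref{main} below gives for $k=2$, and we claim no novelty for that case. Projective planes were used by DeVos et al.\ \cite{DDF} to find complete minors in the line graph of $K_n$. They were also used by Hor\v n\'ak \cite{Hor}, following Bouchet and Chiang and Fu, to find complete colorings of products of two complete graphs, where the color classes need not be connected.

\section{Hadwiger Number of $G_1\cart G_2$}

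\subsection{The lower bound}

\begin{definition}
An \emph{$(n,k)$-covering} is a family of subsets (\emph{blocks}) of a set of $n$ \emph{points}, such that every block has at most $k$ points and every two distinct points lie in a common block.
\end{definition}

\begin{lemma}\label{main}
If there is an $(n,k)$-covering with $b$ blocks and $n+b\le l$, then
\[
\eta(K_h\cart K_l)\ge n\lfloor h/k\rfloor .
\]
\end{lemma}

\begin{proof}
Give each point and each block its own column, and choose $\lfloor h/k\rfloor$ disjoint \emph{bands} of $k$ rows each. Label cells of the $i$th band as follows (see Figure~\ref{fig}).
\begin{itemize}
\item In the column of a point $x$, all $k$ cells get the label $(i,x)$.
\item In the column of a block $B$, the labels $(i,x)$ with $x\in B$ are put in distinct cells, in any order.
\end{itemize}
The sets $V_{i,x}$ of cells labeled $(i,x)$ are $n\lfloor h/k\rfloor$ disjoint nonempty sets. Each $V_{i,x}$ is connected, since it lies in the $i$th band and its cells in the column of $x$ form a clique meeting every row of that band. Any two sets $V_{i,x}$ and $V_{j,y}$ are adjacent, since they meet a common column: that of $x$ if $x=y$, and that of a block containing $x$ and $y$ otherwise.
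\end{proof}

\begin{figure}[ht]
\[
\begin{array}{cccc|ccc}
1&2&3&4&\{1,2,3\}&\{1,2,4\}&\{3,4\}\\ \hline\hline
1&2&3&4&1&1&3\\
1&2&3&4&2&2&4\\
1&2&3&4&3&4&\cdot
\end{array}
\]
\caption{One band for a $(4,3)$-covering, with the index $i$ omitted.}
\label{fig}
\end{figure}

The prime number theorem states that the number of primes up to $z$ is $(1+o(1))z/\ln z$ (see \cite{HW}). In particular, the largest prime not exceeding $z$ is $(1-o(1))z$.

\begin{theorem}[Chandran, Kostochka and Raju \cite{CKR}]\label{thm}
If $\eta(G_1)=h$ and $\eta(G_2)=l$, then $\eta(G_1\cart G_2)\ge h\sqrt l\,(1-o(1))$ as $l\to\infty$, uniformly in $h$.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduce} it suffices to consider $K_h\cart K_l$. We may assume $h>\sqrt l$, since otherwise one row is a large enough clique.

Let $p$ be the largest prime with $p\le l^{1/4}-1$, so that $p=(1-o(1))l^{1/4}$. Each affine line of $\mathbb F_p^3$ has $p$ points, and every two points lie on exactly one line. So the lines form a $(p^3,p)$-covering with
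\[
b=\binom{p^3}{2}\Big/\binom p2=p^4+p^3+p^2
\]
blocks. Since $p^3+b=p^2(p+1)^2\le l$, Lemma~\ref{main} gives
\[
\eta(K_h\cart K_l)\ge p^3\lfloor h/p\rfloor\ge p^2(h-p)=h\sqrt l\,(1-o(1)).\qedhere
\]
\end{proof}

This completes the proof of Result 1. The rest of the paper is not needed for it.

\subsection{Tightness of the bound}

For completeness we include the counting argument of \cite{CKR}, which shows that $\eta(K_h\cart K_l)\le h\sqrt l+l$ for $h\ge l$.

Let $S$ be a smallest branch set of a $K_t$ minor, so that $|S|\le hl/t$. List the cells of $S$ so that each one after the first shares a row or a column with an earlier one. The row and column of the first cell contain at most $h+l$ cells. Each later cell brings in at most one new row or column, and hence at most $h$ more cells. Every branch set has a cell in one of these rows and columns, so $t\le h|S|+l\le h^2l/t+l$. Thus $t(t-l)\le h^2l$, which gives $t\le h\sqrt l+l=h\sqrt l\,(1+o(1))$.

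\section{The Lower Bound without Prime Numbers}

Lemma~\ref{main} can also be used with blocks of a large fixed size. Asymptotically optimal coverings of this kind go back to Erd\H os and Hanani \cite{EH}. A cruder one, built from the standard cyclic transversal design, is enough for Result 2.

\begin{proof}[Second proof of Theorem~\ref{thm}]
As before, consider $K_h\cart K_l$ with $h>\sqrt l$. Fix a positive integer $r$, put $k=2r$, and let $l\to\infty$. Let $m$ be the largest integer with $m\equiv1\pmod{k!}$ and $(1+1/r)m\le\sqrt l$. The points are the $n=km$ elements of $\{1,\dots,k\}\times\mathbb Z_m$, and there are two kinds of blocks.
\begin{enumerate}
\item Take the $m^2$ sets $\{(a,au+v):1\le a\le k\}$ with $u,v\in\mathbb Z_m$. They cover every pair $(a,y),(a',y')$ with $a\ne a'$, because $a-a'$ divides $k!$ and so is invertible modulo $m$.
\item For each $a$, cut $\{a\}\times\mathbb Z_m$ into $q=\lceil m/r\rceil$ pieces of size at most $r$, and take the union of every two pieces. These $k\binom q2=m^2/r+O(m)$ sets cover the remaining pairs.
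\end{enumerate}
This is an $(n,k)$-covering whose number $b$ of blocks satisfies
\[
n+b\le(1+1/r)m^2+O(m)\le(1+1/r)^2m^2\le l
\]
for large $l$, where the implied constants depend only on $r$. By Lemma~\ref{main},
\[
\eta(K_h\cart K_l)\ge km\lfloor h/k\rfloor\ge m(h-k)=h\sqrt l\,\Bigl(\frac r{r+1}-o(1)\Bigr),
\]
uniformly in $h>\sqrt l$. Since $r$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
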